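\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[width=6.5in,height=9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\wi}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Short proofs for restricted spaces of sections]
{Short proofs for restricted spaces of holomorphic sections with prescribed vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

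\begin{abstract}
Let $L$ be a holomorphic line bundle on a compact normal K\"ahler space $X$.
Take the sections of $L^p$ that have order at least $\tau_jp$ along given
subvarieties $\Sigma_j$, and restrict them to a subvariety $Y$ of dimension $m$.
Under a positivity condition, Coman, Marinescu and Nguy\^en proved that the
dimension of the resulting spaces grows like $p^m$, that their Fubini-Study
currents converge, and that the zeros of their random elements equidistribute.
We give short proofs of these theorems, with the original hypotheses and rates.
The dimension bound comes from one application of Nadel's vanishing theorem and a
count of monomials. The convergence comes from the mean value inequality on $Y$
and the Ohsawa-Takegoshi theorem in one affine chart. We use no Morse
inequalities, no regularization of currents and no desingularization of $Y$.
\end{abstract}

\maketitle
\tableofcontents

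\section{Introduction}\label{S:Intro}

Let $L$ be a big line bundle on a projective manifold $X$, and let $Y\subset X$ be
a subvariety. The growth of the image of the restriction map
$H^0(X,L^p)\to H^0(Y,L^p|_Y)$ is measured by the restricted volume of $L$. This
invariant was studied algebraically in \cite{ELMNP09}, and by means of Bergman
kernels in \cite{H12}. In \cite{CMN23}, Coman, Marinescu and Nguy\^en allow $X$
and $Y$ to be singular and impose vanishing conditions on the sections, continuing
their work \cite{CMN19}. The purpose of this paper is to give simpler proofs of
the three theorems of \cite{CMN23}. The setting is the following.

\smallskip

(A) $X$ is an $n$-dimensional normal complex space, compact and irreducible.

\smallskip

(B) $L\to X$ is a holomorphic line bundle, and $L^p=L^{\otimes p}$.

\smallskip

(C) $\Sigma_1,\ldots,\Sigma_\ell\subsetneq X$ are distinct irreducible analytic
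sets, none of which lies in $X_\sing$. Their union is denoted by $\Sigma^\cup$.

\smallskip

(D) $\tau_1,\ldots,\tau_\ell$ are positive reals, with $\tau_j>\tau_k$ whenever
$\Sigma_j\subsetneq\Sigma_k$.

\smallskip

(E) $Y\subsetneq X$ is an irreducible $m$-dimensional analytic set which does not
lie in $X_\sing\cup\Sigma^\cup\cup A$. The analytic set $A=A(L,\Sigma,\tau)$ is
recalled in \eqref{e:A}.

\smallskip

Writing $\ord(S,\Sigma_j)$ for the order of a section $S$ at a generic point of
$\Sigma_j$, we put
\begin{align*}
H^0_0(X,L^p)&=\{S\in H^0(X,L^p):\ \ord(S,\Sigma_j)\geq\tau_jp\ \text{ for all } j\},\\
H^0_0(X|Y,L^p)&=\{S|_Y:\ S\in H^0_0(X,L^p)\}.
\end{align*}

\begin{Definition}
The triplet $(L,\Sigma,\tau)$ is \emph{big} when
$\limsup_{p\to\infty}p^{-n}\dim H^0_0(X,L^p)>0$.
\end{Definition}

The first main result of \cite{CMN23} concerns the size of the restricted spaces.

\begin{Theorem}[{\cite[Theorem 1.2]{CMN23}}]\label{T:big}
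Assume (A)-(E), that $X$ is K\"ahler and that $(L,\Sigma,\tau)$ is big. Then there
is $C>0$ such that $\dim H^0_0(X|Y,L^p)\geq Cp^m$ for all large $p$.
\end{Theorem}

The original proof desingularizes $Y$ and follows a non-K\"ahler locus through
blow-ups and a rational perturbation of $\tau$. It then uses Demailly's
regularization theorem to obtain a suitable metric, Bonavero's singular Morse
inequalities to produce sections on $Y$, and Hisamoto's extension theorem to lift
them. An algebraic proof could be based on the identification of non-K\"ahler loci
with augmented base loci (see \cite{Bo04}) and on the theory of restricted volumes
\cite{ELMNP09}, extended to real divisors in \cite{Lo14}.

We need none of these results. It is enough to find sections on $X$ with
prescribed $1$-jets at a single point of $Y$, because their products give the
required dimension. For this one only needs a K\"ahler current with zero Lelong
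number at that point, and this is exactly what (E) provides. The production of
jets from a singular metric is a method of Demailly \cite{D90,D12}, and the count
of monomials is classical (cf.\ \cite[Section 2.2]{MM07}). The whole argument is
contained in Section \ref{S:Dim}.

\medskip

For the second result, fix a K\"ahler form $\omega$ on $X$ and a smooth metric
$h_0$ on $L$ with curvature $\alpha=c_1(L,h_0)$. Let $h=h_0e^{-2\varphi}$ be a
continuous metric. We equip $H^0_0(X|Y,L^p)$ with the norm
$\|s\|_p^2=\int_Y|s|^2_{h^p}\,\omega^m/m!$, and we denote by $P_p$ and $\gamma_p$
its Bergman kernel function and its Fubini-Study current (see Section
\ref{SS:BK}). On $Y$ one has
\begin{equation}\label{e:FSpot}
\frac1p\,\gamma_p=\alpha+dd^c\varphi_p,\qquad
\varphi_p:=\varphi+\frac1{2p}\log P_p .
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.3]{CMN23}}]\label{T:FSpot}
Under the hypotheses of Theorem \ref{T:big}, let $h$ be continuous. Then
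$\varphi_p$ converges in $L^1(Y,\omega^m)$ to a weakly $\alpha$-plurisubharmonic
function $\varphi_\eq$ on $Y$, and $\gamma_p/p$ converges weakly to
$T_\eq:=\alpha+dd^c\varphi_\eq$. If $h$ is H\"older continuous, there is $C>0$
such that for all large $p$,
\[\int_Y|\varphi_p-\varphi_\eq|\,\omega^m\leq C\,\frac{\log p}p\,.\]
\end{Theorem}

We prove this in Section \ref{S:FSpot}, where the limit is also identified with
the equilibrium envelope. As in \cite{Ber09,H12,DMM16,CMN23}, we follow the scheme
of Demailly \cite{D92}: a mean value inequality bounds $P_p$ from above, and an
extension theorem bounds it from below. The simplification lies in both halves.
For the upper bound, \cite{CMN23} works on a resolution of $Y$, where the volume
form degenerates and the exceptional divisors require a separate argument. We use
the mean value inequality on the singular set $Y$ itself. For the lower bound,
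\cite{CMN23} regularizes a K\"ahler current, constructs peak sections on the
resolution, extends them, and controls the errors by the \L ojasiewicz inequality.
We extend from a point along a flag of coordinate slices that contains $Y$, and a
single fixed section absorbs all errors. Convergence without a rate can also be
obtained from Fekete's lemma, as is done for general graded linear series in
\cite{H13,F26}.

\medskip

The third result is about random zeros. Let $\X_p$ be the projective space of
$H^0_0(X|Y,L^p)$, let $\sigma_p$ be the Fubini-Study probability measure on $\X_p$
determined by $\|\cdot\|_p$, and let $\sigma_\infty$ be the product of the
$\sigma_p$ (over the $p$ with $\X_p\neq\emptyset$).

\begin{Theorem}[{\cite[Theorem 1.5]{CMN23}}]\label{T:zeros}
Keep the hypotheses of Theorem \ref{T:big}.

(i) For continuous $h$, we have $\frac1p[s_p=0]\to T_\eq$ weakly on $Y$ for
$\sigma_\infty$-almost every sequence $\{s_p\}$.

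(ii) For H\"older continuous $h$, there is $c>0$ for which the following holds. If
$\lambda_p>0$ and $\liminf_{p\to\infty}\lambda_p/\log p>(1+m)c$, then for all
large $p$ there is a set $E_p\subset\X_p$ with
$\sigma_p(E_p)\leq cp^me^{-\lambda_p/c}$ such that
\[\Big|\Big\langle\frac1p\,[s_p=0]-T_\eq,\eta\Big\rangle\Big|\leq
\frac{c\lambda_p}p\,\|\eta\|_{\cC^2}\]
for all $s_p\in\X_p\setminus E_p$ and all $(m-1,m-1)$-forms $\eta$ of class
$\cC^2$ on $Y$. Almost surely, this estimate holds for all large $p$.
\end{Theorem}

Results of this type go back to Shiffman and Zelditch \cite{SZ99}. The proof in
\cite{CMN23} uses the meromorphic transforms of Dinh and Sibony \cite{DS06}. In
Section \ref{S:zeros} we use only the inequalities of Jensen and Markov, in the
spirit of the moment arguments of \cite{SZ99,BCM20}.

\section{Preliminaries}\label{S:Prelim}

\subsection{Currents and analytic spaces}\label{SS:currents}

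We write $dd^c=\frac i\pi\partial\overline\partial$ and normalize Lelong numbers
by $\nu(\log|z|,0)=1$. A closed $(1,1)$-current on a compact manifold is a
\emph{K\"ahler current} if it dominates a Hermitian form. The \emph{non-K\"ahler
locus} $E_{nK}(\Theta)$ of a $\partial\overline\partial$-cohomology class $\Theta$
is the set of points at which every K\"ahler current in $\Theta$ has positive
Lelong number \cite{Bo04}.

We abbreviate plurisubharmonic to psh. A function on $Y$ is \emph{weakly
$\alpha$-psh} if it is $\alpha$-psh on $Y_\reg$ and locally bounded above on $Y$.
H\"older continuity and $\cC^2$ norms refer to local embeddings in Euclidean
spaces. The letter $C$ denotes positive constants which may change from line to
line.

Let $Z$ be an analytic set of pure dimension $m$ in a domain of $\C^N$. We use the
following basic facts, which go back to Lelong (see \cite[Chapter III]{Dbook}).
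The current $[Z]$ is positive and closed. If $x\in Z$ and the ball $B(x,r)$ is
relatively compact in the domain, then
\begin{equation}\label{e:Lelong}
\int_{Z\cap B(x,r)}(dd^c|z|^2)^m\geq c_mr^{2m},
\end{equation}
where $c_m>0$ depends only on $m$. If $f$ is holomorphic and vanishes on no
component of $Z$, then $\log|f|$ is locally integrable on $Z$, and
$dd^c\log|f|=[f=0]$ on $Z$.

\subsection{Bergman kernel functions and Fubini-Study currents}\label{SS:BK}

Suppose that $H^0_0(X|Y,L^p)\neq0$, and let $s_1,\ldots,s_{N_p}$ be an orthonormal
basis of this space. Then $P_p=\sum_j|s_j|^2_{h^p}$. If $f_j$ represents $s_j$ in a
local frame, then $\gamma_p=\frac12dd^c\log\sum_j|f_j|^2$. This gives
\eqref{e:FSpot}. By the Cauchy-Schwarz inequality,
\begin{equation}\label{e:var}
P_p(x)=\max_{\|s\|_p=1}|s(x)|^2_{h^p},\qquad
\varphi_p(x)=\max_{\|s\|_p=1}\frac1p\log|s(x)|_{h_0^p}.
\end{equation}

\subsection{$L^2$ vanishing and extension theorems}\label{SS:L2}

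For a quasi-psh function $\Psi$, let $\cI(\Psi)$ be the sheaf of holomorphic germs
$f$ for which $|f|^2e^{-2\Psi}$ is locally integrable. Theorem \ref{T:big} depends
on the following two standard results, both proved in \cite[Chapter 5]{D12}.

\begin{Theorem}\label{T:Nadel}
Let $\Psi$ be a quasi-psh function on a compact K\"ahler manifold $M$.

(i) (Skoda) If $\nu(\Psi,x)<1$, then $e^{-2\Psi}$ is integrable near $x$.

(ii) (Nadel) If $F\to M$ is a line bundle with a smooth metric $h_F$ and
$c_1(F,h_F)+dd^c\Psi$ is a K\"ahler current, then
$H^1(M,K_M\otimes F\otimes\cI(\Psi))=0$.
\end{Theorem}

For Theorem \ref{T:FSpot} we also need the Ohsawa-Takegoshi theorem, in its
original form for hypersurfaces of Stein manifolds \cite{OT87}.

\begin{Theorem}\label{T:OT}
Let $M$ be a Stein manifold with a local biholomorphism
$(z_1,\ldots,z_j):M\to\C^j$, let $a\in\C$ and $H=\{z_j=a\}$, and let $\Psi$ be psh
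on $M$. Let $dV_j$ and $dV_{j-1}$ be the Lebesgue measures on $M$ and $H$ in the
coordinates $(z_1,\ldots,z_j)$ and $(z_1,\ldots,z_{j-1})$, where $dV_0$ is the
counting measure. Any $f\in\cO(H)$ for which the right side below is finite has an
extension $F\in\cO(M)$ with
\[\int_M\frac{|F|^2e^{-\Psi}}{(1+|z_j-a|^2)^2}\,dV_j\leq
C_0\int_H|f|^2e^{-\Psi}\,dV_{j-1},\]
where $C_0$ is an absolute constant.
\end{Theorem}

This is the case of the function $z_j-a$ and the form
$f\,dz_1\wedge\ldots\wedge dz_{j-1}$ in \cite{OT87}. A component of $H$ on which
$f\equiv0$ contributes nothing to the right side, even if $\Psi\equiv-\infty$
there: apply the theorem to $\max(\Psi,-k)$ and let $k\to\infty$.

\section{Dimension of the restricted spaces}\label{S:Dim}

\subsection{Divisorizations and the set $A$}\label{SS:Div}

Hypothesis (E) is formulated in terms of \emph{divisorizations}
$(\wi X,\pi,\wi\Sigma)$ of $(X,\Sigma)$. We recall the parts of their definition
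\cite[Definition 1.5]{CMN19} that we use. The map $\pi:\wi X\to X$ is a finite
composition of blow-ups, $\wi X$ is a compact manifold, and $\pi$ is biholomorphic
over $X\setminus(X_\sing\cup\Sigma^\cup)$. The $\wi\Sigma_j\subset\wi X$ are smooth
connected hypersurfaces with $\pi(\wi\Sigma_j)=\Sigma_j$, and
$\ord(S,\Sigma_j)=\ord(\pi^\star S,\wi\Sigma_j)$ for every section $S$ of a line
bundle on $X$. With $\Theta_\pi$ the class of
$\pi^\star\alpha-\sum_j\tau_j[\wi\Sigma_j]$, one sets
\begin{equation}\label{e:A}
A=\bigcap_\pi\pi\big(E_{nK}(\Theta_\pi)\big),
\end{equation}
the intersection being taken over all divisorizations. The bigness of
$(L,\Sigma,\tau)$ serves to ensure that $A\neq X$. It plays no further role below.

By (E) we can fix a regular point $y$ of $Y$ outside
$X_\sing\cup\Sigma^\cup\cup A$, and then a divisorization with
$y\notin\pi(E_{nK}(\Theta_\pi))$. We keep both for the rest of the paper. Since
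blow-ups of compact K\"ahler spaces are K\"ahler (see \cite[Lemma 2.2]{CMM17}),
there is a K\"ahler form $\Omega$ on $\wi X$.

We identify points over which $\pi$ is biholomorphic with their preimages, and we
omit $\pi^\star$ from the notation for $L,h,h_0,\alpha,\varphi,\omega$. As $X$ is
normal, $H^0(X,L^p)=H^0(\wi X,L^p)$. Thus $H^0_0(X,L^p)$ consists of the sections
on $\wi X$ of order at least $\tau_jp$ along each $\wi\Sigma_j$. Norms $|\cdot|$
without a subscript are taken in fixed smooth metrics, the one on $L$ being $h_0$.

Call a quasi-psh function $\psi$ on $\wi X$ \emph{admissible} if
$\alpha+dd^c\psi\geq\sum_j\tau_j[\wi\Sigma_j]$. In that case
$\psi\leq\tau_j\log|\xi|+O(1)$ for any local equation $\xi$ of $\wi\Sigma_j$, since
$\psi-\tau_j\log|\xi|$ is quasi-psh. Hence, for $f$ holomorphic near a point of
$\wi\Sigma_j$,
\begin{equation}\label{e:order}
|f|^2e^{-2p\psi}|\xi|^{-2}\in L^1_{loc}\ \Longrightarrow\
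|f|^2|\xi|^{-2\tau_jp-2}\in L^1_{loc}\ \Longrightarrow\
\ord(f,\wi\Sigma_j)>\tau_jp.
\end{equation}
The condition $y\notin E_{nK}(\Theta_\pi)$ gives an admissible function $\rho$ and
$\varepsilon>0$ with
\begin{equation}\label{e:rho}
\alpha+dd^c\rho\geq\varepsilon\Omega,\qquad\nu(\rho,y)=0.
\end{equation}
Indeed, write a K\"ahler current in $\Theta_\pi$ with zero Lelong number at $y$ as
$\alpha-\sum_j\tau_j[\wi\Sigma_j]+dd^c\rho$, and recall that
$y\notin\wi\Sigma_j$.

\subsection{Sections with prescribed jets}

\begin{Lemma}\label{L:jets}
Let $G$ be a holomorphic line bundle on $\wi X$. For all large $p$, every $1$-jet
of $L^p\otimes G$ at $y$ is the jet of a global section which has order at least
$\tau_jp$ along each $\wi\Sigma_j$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the canonical section of $\cO(\wi\Sigma_1+\ldots+\wi\Sigma_\ell)$.
Let $\zeta$ be local coordinates centered at $y$, and let $\chi$ be a function
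which equals $\log|\zeta|$ near $y$ and is smooth on $\wi X\setminus\{y\}$. Put
\[\Psi=p\rho+\log|\delta|+(n+1)\chi,\qquad\cI=\cI(\Psi).\]
By \eqref{e:rho}, the weight $\Psi$ gives $L^p\otimes G\otimes K_{\wi X}^{-1}$ a
curvature at least $(p\varepsilon-C)\Omega$, with $C$ independent of $p$. So
$H^1(\wi X,L^p\otimes G\otimes\cI)=0$ for large $p$, by Theorem \ref{T:Nadel}(ii).

Since $\nu(p\rho,y)=0$, Theorem \ref{T:Nadel}(i) shows that $\cI=\cO$ on a
punctured neighborhood of $y$. We may therefore define an ideal sheaf $\cI'$ which
equals $\cI$ off $y$ and equals $\cO$ near $y$. The quotient $\cI'/\cI$ is
supported at $y$, with stalk $\cO_y/\cI_y$. The vanishing of $H^1$ now shows that
\[H^0(\wi X,L^p\otimes G\otimes\cI')\longrightarrow
(L^p\otimes G)_y\otimes\cO_y/\cI_y\]
is onto. Germs in $\cI_y$ vanish to order at least $2$, because
$\Psi\leq(n+1)\log|\zeta|+O(1)$ near $y$. Hence the sections on the left realize
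all $1$-jets at $y$. By \eqref{e:order} they have the required orders.
\end{proof}

\subsection{Proof of Theorem \ref{T:big}}

Apply Lemma \ref{L:jets} with $G$ trivial, and let $q\geq1$ be such that it holds
for all $p\geq q$. For each $r\geq q$ choose $u_r\in H^0_0(X,L^r)$ with
$u_r(y)\neq0$. Choose also $S_0,\ldots,S_m\in H^0_0(X,L^q)$ such that
$S_0(y)\neq0$ and $S_1/S_0,\ldots,S_m/S_0$ restrict to local coordinates on $Y$ at
$y$. This is a condition on their $1$-jets.

Given $p\geq q$, write $p=kq+r$ with $q\leq r<2q$. Orders of vanishing add under
products, so the sections
\[u_r\,S_0^{a_0}S_1^{a_1}\cdots S_m^{a_m},\qquad a_0+\ldots+a_m=k,\]
belong to $H^0_0(X,L^p)$. Divided by $u_rS_0^k$, they become distinct monomials in
local coordinates on $Y$. Their restrictions to $Y$ are therefore linearly
independent, and for $p\geq2q$,
\[\dim H^0_0(X|Y,L^p)\geq\binom{k+m}m\geq\frac1{m!}\Big(\frac pq-2\Big)^m.\]
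This proves the theorem. \qed

\section{Convergence of Fubini-Study potentials}\label{S:FSpot}

From now on $m\geq1$. (If $Y$ is a point, then $\varphi_p=\varphi$ for large $p$ by
Theorem \ref{T:big}, and there is nothing more to prove.) Let $\wi Y\subset\wi X$
be the strict transform of $Y$, which may be singular. We compare $\varphi_p$ with
the envelope
\begin{equation}\label{e:env}
\psi_\eq(x)=\sup\{\psi(x):\ \psi\text{ is admissible and }
\psi\leq\varphi\text{ on }\wi Y\},\qquad x\in\wi Y.
\end{equation}
This is the equilibrium envelope of \cite{CMN23}, written on $\wi X$ instead of a
further blow-up. No property of it is assumed.

\subsection{The upper estimate}

The next lemma is a classical consequence of the monotonicity formula of Lelong
and Skoda (cf.\ \cite{Sk82}). We include its proof.

\begin{Lemma}\label{L:mean}
Let $Z$ be an analytic set of pure dimension $m$, and $f$ a holomorphic function,
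in a neighborhood of a closed ball $\overline B(x,r)\subset\C^N$. If $x\in Z$ and
$\beta=dd^c|z|^2$, then
\[|f(x)|^2\leq C_m\,r^{-2m}\int_{Z\cap B(x,r)}|f|^2\beta^m,\]
where $C_m$ depends only on $m$.
\end{Lemma}

\begin{proof}
Let $v=|z-x|^2$ and $I(t)=\int_Z(t-v)_+^2|f|^2\beta^m$ for $0<t\leq r^2$. On
$Z_\reg$ the form $dv\wedge d^cv$ has rank at most one and is bounded by $v\beta$,
so $dv\wedge d^cv\wedge\beta^{m-1}\leq\frac vm\,\beta^m$. Since $[Z]$ is closed,
\begin{align*}
0&\leq\int_Z(t-v)_+^3\,dd^c|f|^2\wedge\beta^{m-1}
=\int_Z|f|^2\,dd^c(t-v)_+^3\wedge\beta^{m-1}\\
&\leq-3I(t)+\frac6m\int_Z(t-v)_+\,v\,|f|^2\beta^m
=\frac3m\big(tI'(t)-(m+2)I(t)\big).
\end{align*}
Thus $t^{-m-2}I(t)$ is nondecreasing. At $t=r^2$ it is at most
$r^{-2m}\int_{Z\cap B(x,r)}|f|^2\beta^m$. As $t\to0$ its limit is at least
$2^{-m-2}c_m|f(x)|^2$, by \eqref{e:Lelong} applied to the ball $\{v<t/2\}$.
\end{proof}

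\begin{Proposition}\label{P:upper}
There are numbers $\kappa_p\geq0$ tending to $0$, with $\kappa_p=O(p^{-1}\log p)$ if
$h$ is H\"older continuous, such that $\varphi_p\circ\pi\leq\psi_\eq+\kappa_p$ on
$\wi Y$ for all large $p$. Moreover, $N_p=\dim H^0_0(X|Y,L^p)=O(p^{2m})$.
\end{Proposition}

\begin{proof}
Cover $X$ by finitely many open sets on which $L$ is trivial, each embedded as a
closed analytic subset of a Euclidean ball. After shrinking them, we may assume
that $\beta\leq C\omega$ in each chart, and that the local weights of $h$ have a
common modulus of continuity $\theta(r)$. There is $r_0>0$ such that each $x\in Y$
lies in a chart whose ball contains $\overline B(x,r_0)$. In this chart a section
of $L^p$ on $X$ is represented by a function that extends holomorphically to the
ball. Lemma \ref{L:mean} and \eqref{e:var} give
\[P_p\leq Cr^{-2m}e^{2p\theta(r)}\quad\text{on }Y,\qquad0<r\leq r_0.\]
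Take $r=r_0/p$ in general, and $r=r_0p^{-1/a}$ if $\theta(r)=O(r^a)$ with
$0<a\leq1$. We obtain $P_p\leq e^{2p\kappa_p}$ with $\kappa_p$ as stated.

Now let $S\in H^0_0(X,L^p)$ with $\|S|_Y\|_p=1$. The function
$\frac1p\log|S|-\kappa_p$ is admissible by the Lelong-Poincar\'e formula, and it is
at most $\varphi$ on $\wi Y$ because $|S|_{h^p}\leq e^{p\kappa_p}$ there. So it is
at most $\psi_\eq$ on $\wi Y$, and the first claim follows from \eqref{e:var}.

Finally, $N_p=\int_YP_p\,\omega^m/m!$ does not depend on $h$. For $h=h_0$ we can
take $a=1$, which gives $P_p\leq Cp^{2m}$.
\end{proof}

\subsection{The lower estimate}

We first choose an affine chart. By Lemma \ref{L:jets} there are $n$ meromorphic
functions on $\wi X$ which are local coordinates at $y$, hence algebraically
independent. As $\wi X$ is K\"ahler, it is projective by Moishezon's theorem (see
\cite[Section 2.2]{MM07}). Consequently $L$, $\wi Y$ and the $\wi\Sigma_j$ are
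algebraic.

Since $\wi Y$ is smooth at $y$, there is a Zariski open neighborhood $U$ of $y$
with the following properties. It is disjoint from
$\pi^{-1}(X_\sing\cup\Sigma^\cup)$, the bundle $L$ has a frame $\mathbf e$ on $U$,
and there are regular functions $z_1,\ldots,z_n$ on $U$ such that
\[dz_1\wedge\ldots\wedge dz_n\neq0\ \text{ on }U,\qquad
W:=\wi Y\cap U=\{z_{m+1}=\ldots=z_n=0\}.\]
Shrinking $U$, we may assume that $U=\{b\neq0\}$ for a section $b$ of a very ample
line bundle $B$. Then $U$ is Stein, $b$ vanishes on every $\wi\Sigma_j$, and $W$ is
a connected manifold which we identify with a dense Zariski open subset of $Y$.

Put $\beta=dd^c|z|^2$ on $U$. After replacing $B$ and $b$ by a common power, we
have
\begin{equation}\label{e:growth}
(1+|z|^2)^2\,(\beta+\Omega)\leq C|b|^{-2}\beta\quad\text{on }U.
\end{equation}
To see this, let $w$ be the affine coordinates on $U$ given by the projective
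embedding defined by $B$. Then $\Omega\leq C\,dd^c\log(1+|w|^2)\leq C\,dd^c|w|^2$.
The functions $z_j$ and $\partial w_i/\partial z_j$ are regular on $U$, so they are
$O(|b|^{-K})$ for some $K$. This proves \eqref{e:growth}.

\begin{Lemma}\label{L:flag}
Let $x\in W$, and let $\Psi$ be psh on $U$ with $\Psi(x)>-\infty$. There is
$F\in\cO(U)$ with $F(x)=e^{\Psi(x)}$ and
\[\int_W|F|^2e^{-2\Psi}|b|^{2m}\,\Omega^m\leq C|b(x)|^{-2m},\qquad
\int_U|F|^2e^{-2\Psi}|b|^{2n}\,\Omega^n<\infty,\]
where $C$ is independent of $x$ and $\Psi$.
\end{Lemma}

\begin{proof}
For $0\leq j\leq n$, let $W_j$ be the connected component through $x$ of the set
$\{z_i=z_i(x)\text{ for }i>j\}$. These are Stein manifolds on which $\Psi$ is psh,
and $W_0=\{x\}$, $W_m=W$, $W_n=U$. Put
$Q_j=\prod_{i\leq j}(1+|z_i-z_i(x)|^2)^2$. Starting from $F_0=e^{\Psi(x)}$, we
construct successive extensions $F_j\in\cO(W_j)$ with
\[\int_{W_j}|F_j|^2e^{-2\Psi}Q_j^{-1}\,dV_j\leq C_0^j.\]
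For the inductive step, note that $W_{j-1}$ is a component of the hypersurface
$\{z_j=z_j(x)\}$ of $W_j$. Extend $F_{j-1}$ by $0$ to the other components, and
apply Theorem \ref{T:OT} with the psh weight $2\Psi+\log Q_{j-1}$.

We have $1+|z_i-z_i(x)|^2\leq2(1+|z(x)|^2)(1+|z|^2)$. Using \eqref{e:growth} at $x$
and at the variable point, we get
\[Q_j\,|b|^{2j}\,\Omega^j\leq C|b(x)|^{-2j}(1+|z|^2)^{2j}|b|^{2j}\,\Omega^j
\leq C|b(x)|^{-2j}\,dV_j\quad\text{on }W_j.\]
The cases $j=m$ and $j=n$ show that $F=F_n$ has the required properties.
\end{proof}

\begin{Proposition}\label{P:lower}
There are $q\geq1$, $C>0$ and $g\in H^0_0(X,L^q)$ with $g(y)\neq0$ such that
\[\varphi_p\geq\psi_\eq+\frac{2\log|g|-C}p\quad\text{on }W,\qquad p>q.\]
\end{Proposition}

\begin{proof}
By Lemma \ref{L:jets} there are $q$ and a section $g_0$ of $L^q\otimes B^{-n-1}$
with $g_0(y)\neq0$ and with order at least $\tau_jq$ along each $\wi\Sigma_j$. Put
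$g=g_0b^{n+1}$. Then $g\in H^0_0(X,L^q)$ and $|g|\leq C|b|^m$.

Let $p=q+k$ with $k\geq1$, and let $\psi$ be admissible with $\psi\leq\varphi$ on
$\wi Y$. Let $x\in W$ with $\psi(x)>-\infty$ and $g(x)\neq0$. The constants below do
not depend on $p$, $\psi$ or $x$. Apply Lemma \ref{L:flag} to the psh function
$\Psi=k(\psi-\log|\mathbf e|)$, and put $u=F\mathbf e^{\otimes k}$. Then
$|u|e^{-k\psi}=|F|e^{-\Psi}$ on $U$. We claim that $S=gu$ is a suitable competitor
in \eqref{e:var}.

The second estimate of Lemma \ref{L:flag} says that
\[\int_U|b^{n+1}u|^2e^{-2k\psi}|b|^{-2}\,\Omega^n<\infty.\]
As $\psi$ and $|b|$ are bounded above, $b^{n+1}u$ is square integrable, so it
extends holomorphically across $\{b=0\}$. Since $b$ vanishes on $\wi\Sigma_j$,
\eqref{e:order} shows that the extension has order at least $\tau_jk$ there. Hence
$S=g_0\cdot b^{n+1}u\in H^0_0(X,L^p)$.

On $W$ we have $\psi\leq\varphi$, so
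$|S|_{h^p}=|g|e^{-q\varphi}\,|u|e^{-k\varphi}\leq C|b|^m|F|e^{-\Psi}$. Since
$\omega\leq C\Omega$, the first estimate of Lemma \ref{L:flag} gives
\[\|S|_Y\|_p\leq C|b(x)|^{-m}\leq C|g(x)|^{-1}.\]
At the point $x$, using $k\leq p$ and $\psi(x)\leq\varphi(x)$,
\[|S(x)|_{h^p}=|g(x)|\,e^{-q\varphi(x)}e^{k(\psi-\varphi)(x)}
\geq C^{-1}|g(x)|\,e^{p(\psi-\varphi)(x)}.\]
By \eqref{e:var}, $P_p(x)^{1/2}\geq C^{-1}|g(x)|^2e^{p(\psi-\varphi)(x)}$. In other
words, $\varphi_p(x)\geq\psi(x)+(2\log|g(x)|-C)/p$. This is trivially true also if
$\psi(x)=-\infty$ or $g(x)=0$. It remains to take the supremum over $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{T:FSpot}}

The set $Y^\circ=W\setminus\{g=0\}$ is a dense Zariski open subset of $Y_\reg$. The
function $\psi_\eq$ is finite on it, since $\psi_\eq\leq\varphi$ and since
$\frac1q\log|g|-C$ is a competitor in \eqref{e:env} for large $C$. By Propositions
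\ref{P:upper} and \ref{P:lower}, for all large $p$,
\begin{equation}\label{e:sandwich}
\frac{2\log|g|-C}p\leq\varphi_p-\psi_\eq\leq\kappa_p\quad\text{on }Y^\circ.
\end{equation}
Thus $\varphi_p\to\psi_\eq$ locally uniformly on $Y^\circ$, and $\psi_\eq$ is
$\alpha$-psh there. Being bounded above, it extends to an $\alpha$-psh function on
$Y_\reg$, and so defines a weakly $\alpha$-psh function $\varphi_\eq$ on $Y$. Since
$\log|g|\in L^1(Y,\omega^m)$, integration of \eqref{e:sandwich} gives
\[\int_Y|\varphi_p-\varphi_\eq|\,\omega^m\leq C\Big(\kappa_p+\frac1p\Big).\]
The right side tends to $0$, and it is $O(p^{-1}\log p)$ if $h$ is H\"older
continuous. The convergence of $\gamma_p/p$ follows from \eqref{e:FSpot}. \qed

\section{Zeros of random sections}\label{S:zeros}

Let $\mu$ be the measure $\omega^m$ on $Y$, normalized to have mass one. We
represent points of $\X_p$ by sections $s$ with $\|s\|_p=1$, and we put
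\[\Delta_p(s)=\int_Y\log\frac{\sqrt{P_p}}{|s|_{h^p}}\,d\mu.\]
The integrand is nonnegative by \eqref{e:var}.

\begin{Lemma}\label{L:tail}
For all large $p$ and all $\lambda>0$ we have
$\sigma_p\{\Delta_p>\lambda\}\leq Cp^me^{-\lambda}$, with $C$ independent of $p$
and $\lambda$.
\end{Lemma}

\begin{proof}
Fix $x\in Y$ with $P_p(x)>0$. By unitary invariance, $|s(x)|_{h^p}/\sqrt{P_p(x)}$
has the same law as $|a_1|$, where $a$ is uniformly distributed on the unit sphere
of $\C^{N_p}$. For $0<t<1$, the event $|a_1|<t$ has probability
$1-(1-t^2)^{N_p-1}\leq N_pt^2$. So the mean of $1/|a_1|$ is at most
$\int_0^\infty\min(1,N_pt^{-2})\,dt=2\sqrt{N_p}$. By Jensen's inequality, Fubini's
theorem and Proposition \ref{P:upper},
\[\int_{\X_p}e^{\Delta_p}\,d\sigma_p\leq
\int_Y\int_{\X_p}\frac{\sqrt{P_p}}{|s|_{h^p}}\,d\sigma_p\,d\mu
\leq2\sqrt{N_p}\leq Cp^m.\]
Markov's inequality completes the proof.
\end{proof}

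\begin{proof}[Proof of Theorem \ref{T:zeros}]
By the Lelong-Poincar\'e formula,
\[\frac1p\,[s=0]-T_\eq=
dd^c\Big(\frac1p\log\frac{|s|_{h^p}}{\sqrt{P_p}}+\varphi_p-\varphi_\eq\Big).\]
Hence, for every $(m-1,m-1)$-form $\eta$ of class $\cC^2$,
\begin{equation}\label{e:test}
\Big|\Big\langle\frac1p\,[s=0]-T_\eq,\eta\Big\rangle\Big|\leq
C\|\eta\|_{\cC^2}\Big(\frac{\Delta_p(s)}p+\|\varphi_p-\varphi_\eq\|_{L^1(\mu)}\Big).
\end{equation}

(i) By Lemma \ref{L:tail} and the Borel-Cantelli lemma, almost surely
$\Delta_p(s_p)\leq(m+2)\log p$ for all large $p$. Then \eqref{e:test} and Theorem
\ref{T:FSpot} give the convergence.

(ii) Let $c\geq1$ be large compared with the constants in Lemma \ref{L:tail},
\eqref{e:test} and Theorem \ref{T:FSpot}, and put $E_p=\{\Delta_p>\lambda_p\}$.
Then $\sigma_p(E_p)\leq cp^me^{-\lambda_p/c}$. For large $p$ we have
$\log p\leq\lambda_p$, so off $E_p$ the right side of \eqref{e:test} is at most
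$c\lambda_p\|\eta\|_{\cC^2}/p$. The assumption on $\lambda_p$ makes
$\sum_pp^me^{-\lambda_p/c}$ finite, and the last assertion follows from the
Borel-Cantelli lemma.
\end{proof}

\end{document}
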